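# Exact spin-orbital entangled order and Chern phonons in a *p*-orbital Raman lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spin-orbit (SO) coupled $p$-orbital bosons in a square Raman lattice, for which a spin-orbital entangled condensate was predicted from a single-momentum ansatz. With the complete contact interaction, the Hamiltonian is a sum of squares. This yields all mean-field ground states at every interaction strength, and their entanglement in closed form. We prove that the same order holds locally in the exact quantum ground state at large filling, with an error independent of system size. We also obtain the Chern numbers of all four Bogoliubov bands at weak coupling. For nonzero Zeeman field, and away from one single-particle gap closing, two bands are topological at arbitrarily weak interaction whenever the condensate is entangled. When it is unentangled, the Berry curvature vanishes identically.

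*Introduction–* Two-dimensional SO coupling [1] and $p$-orbital condensates [2] have both been realized in optical lattices. Spinless $p$-orbital bosons order their angular momentum [3,4], and their excitations can be Dirac-like or topological [5]. Interaction-induced topological excitations have also been found in $s$-orbital Raman lattices [6].

Wang and Liu [7] combined spin and $p$ orbitals in a Raman lattice. From a self-consistent ansatz they predicted a spin-orbital entangled condensate. From a numerical two-band projection they found Dirac phonons below a critical interaction $U_{c1}$ and topological phonons above it. Li *et al.* [8] later obtained a related order without Raman coupling, using perturbation theory and dynamical mean-field theory. Huang *et al.* [9] found supersolids and Chern excitations in an $s$–$p$ Raman lattice by variational numerics. To our knowledge, none of these orders has been proved to be a global minimum or a property of the exact ground state.

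Here we prove both statements for the lattice of Ref. [7], and compute the phonon topology without projecting out any band. We first restore an exchange term missing from the interaction used there. The entangled order then becomes exact, and the threshold $U_{c1}$ disappears. All proofs are in the Supplementary Material.

*The model–* Consider $N=\bar nL^2$ bosons on a periodic $L\times L$ lattice, with a two-component spinor $p_\mu$ for each orbital $\mu=x,y$. As in Ref. [7] we keep only $\sigma$ bonds, so that $H_0$ has the Bloch matrices

$$h_\mu(k_\mu)=(m-2t\cos k_\mu)\sigma_z-2\lambda\sin k_\mu\,\sigma_\mu\equiv-\epsilon\,(\cos\alpha\,\sigma_z+\sin\alpha\,\sigma_\mu).\tag{1}$$

The parameters $t>0$, $\lambda>0$ and $m$ are the $t_0$, $t_{\rm so}$ and $m_z$ of Ref. [7]. We take $m\ne0$ unless stated otherwise. The lower-band spinors are

$$\chi_x(\alpha)=(\cos\tfrac\alpha2,\ \sin\tfrac\alpha2)^T,\qquad \chi_y(\alpha)=(\cos\tfrac\alpha2,\ i\sin\tfrac\alpha2)^T .$$

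Let $\epsilon(k)\ge0$ attain its maximum $E$ at $k=\pm Q$. Write $\vartheta=\alpha(Q)\in[0,\pi]$, $c=\cos\vartheta$, $s=\sin\vartheta$ and $D=\lambda^2-t^2$. In the *two-valley regime* $2D>t|m|$, which is the one studied in Ref. [7],

$$\cos Q=-\frac{mt}{2D},\qquad E=\lambda\sqrt{4+\frac{m^2}{D}},\qquad c=-\frac{m\lambda^2}{DE}.\tag{2}$$

In the remaining *one-valley regime*, $Q\in\{0,\pi\}$ and $s=0$.

A spin-independent contact repulsion gives

$$H_I=\frac12\sum_{\bm r}:\!\big[U_0n^2+U_3T_3^2+VT_1^2\big]\!:\,,\qquad U_{0,3}=\frac{U\pm V}2 .\tag{3}$$

Here $n_\mu=p_\mu^\dagger p_\mu$, $n=n_x+n_y$, $T_3=n_x-n_y$ and $T_1=p_x^\dagger p_y+{\rm H.c.}$ The couplings satisfy $0<V<U$. For harmonic wells $V=U/3$, and Eq. (3) is the spin-independent interaction of Ref. [8].

The interaction of Ref. [7] lacks the cross terms $T_{j\uparrow}T_{j\downarrow}$, $j=1,3$, which let atoms of opposite spin exchange angular momentum. These terms matter. Without them, and for small $|m|$, an unentangled staggered state has lower energy than every single-momentum condensate (Sec. S-1).

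*Ground phase–* Put $K_\mu=E+h_\mu\ge0$. At fixed $N$, the Hamiltonian $H_0+H_I$ equals a constant plus

$$F=\sum_{\bm k,\mu}p_{\bm k\mu}^\dagger K_\mu p_{\bm k\mu}+\frac12\sum_{\bm r}\big[U_0(n-\bar n)^2+U_3T_3^2+VT_1^2\big].\tag{4}$$

Every term is nonnegative. The Gross–Pitaevskii energy is the same expression with $p_\mu$ replaced by a classical spinor $\psi_\mu$, and all of its terms can vanish together.

Define $\kappa$ and $\gamma$ by $\chi_x(\vartheta)^\dagger\chi_y(\vartheta)=\kappa e^{i\gamma}$, so that $\kappa^2=(1+c^2)/2$ and $\tan\gamma=\tan^2(\vartheta/2)$. We measure the on-site entanglement of spin and orbital by the concurrence

$$\mathcal C=2|\psi_{x\uparrow}\psi_{y\downarrow}-\psi_{x\downarrow}\psi_{y\uparrow}|/n .$$

**Theorem 1.** *Let $QL\in2\pi\mathbb Z$. For every $0<V<U$ and $\bar n>0$, the Gross–Pitaevskii minimizers are exactly*

$$\begin{pmatrix}\psi_x\\ \psi_y\end{pmatrix}=\sqrt{\frac{\bar n}2}\;e^{i\varphi+iQ(ax+by)}\begin{pmatrix}\varsigma_y\,\chi_x(a\vartheta)\\ i\,\varsigma'_x\,e^{-iab\gamma}\chi_y(b\vartheta)\end{pmatrix},\tag{5}$$

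*with arbitrary phase $\varphi$ and arbitrary signs $a,b,\varsigma_y,\varsigma'_x$. At every site,*

$$\mathcal C^2=\frac{s^2}2=\frac{4D^2-m^2t^2}{2D(4D+m^2)}\tag{6}$$

*in the two-valley regime, and $\mathcal C=0$ in the one-valley regime.*

On the infinite lattice, Eq. (5) gives all zero-energy configurations for any $Q$. The signs $a,b$ select one of four valleys related by fourfold rotation. The signs $\varsigma_y,\varsigma'_x$ reflect the exact symmetry that reverses $p_x$ on one row or $p_y$ on one column [3].

The state does not depend on $U$, so there is no interaction-driven transition. Entanglement sets in continuously at $2D=t|m|$ and approaches $\mathcal C=1/\sqrt2$ as $m\to0$. It is never maximal.

We now turn to the exact quantum problem. The operator $B=p_{x\uparrow}p_{y\downarrow}-p_{x\downarrow}p_{y\uparrow}$ annihilates every condensate whose on-site wave function is a product of spin and orbital parts. Thus $\langle B^\dagger B\rangle=0$ in any mixture of such condensates.

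**Theorem 2.** *In the two-valley regime, let $\Delta=(1/\bar n+U/E)^{1/2}\le1$ and $L^2\ge E/U$. In every $N$-particle ground state, and in every $N$-particle state at most $UN$ above it in energy,*

$$\frac1{L^2}\sum_{\bm r}\frac{4\langle B_{\bm r}^\dagger B_{\bm r}\rangle}{\bar n^2}=\frac{s^2}2+O(\Delta).\tag{7}$$

*Moreover, fix $\varepsilon_0>0$ and a square window of side at least 3, placed at random. If $\psi$ is drawn from the Husimi distribution of the state, then, except with probability $O(\Delta^2)$, $\psi$ lies within $\varepsilon_0\sqrt{\bar n}$ of a configuration (5) on that window.*

*The constants depend only on $m/t$, $\lambda/t$ and $V/U$, and in the second statement on $\varepsilon_0$ and the window size.*

The bounds are uniform in $L$ and place no condition on $U\bar n/t$. They therefore cover both weak and strong mean-field coupling.

*Bogoliubov excitations–* By symmetry we may take all signs in Eq. (5) positive. Put $e_x=\chi_x(\vartheta)$, $e_y=ie^{-i\gamma}\chi_y(\vartheta)$, $g=\bar nU/2$ and $g'=\bar nV/2$. Let $\Psi=(u_x,u_y,v_x,v_y)$ collect the particle and hole spinors at momentum $\bm q$ relative to the condensate. The second variation of $F$ is the $8\times8$ form

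$$\Psi^\dagger\mathcal H\Psi=\sum_\mu\big[u_\mu^\dagger K_\mu(Q+q_\mu)u_\mu+v_\mu^\dagger K_\mu(Q-q_\mu)^*v_\mu\big]+f^\dagger Gf,\qquad G=\begin{pmatrix}g&g'&0\\g'&g&0\\0&0&g'\end{pmatrix}.\tag{8}$$

The vector $f=(f_x,f_y,f_T)$ contains the variations of $n_x$, $n_y$ and $T_1$:

$$f_\mu=e_\mu^\dagger u_\mu+e_\mu^Tv_\mu,\qquad f_T=e_y^\dagger u_x+e_x^\dagger u_y+e_y^Tv_x+e_x^Tv_y .$$

The bands $\omega_1\le\dots\le\omega_4$ solve $\mathcal H\Psi=\omega\Sigma\Psi$, where $\Sigma=+1$ on particles and $-1$ on holes. With the sign convention of Ref. [7], their Chern numbers [10] are

$${\rm Ch}_j=\frac1{2\pi i}\int d^2q\,\big(\partial_{q_x}\Psi_j^\dagger\,\Sigma\,\partial_{q_y}\Psi_j-{\rm c.c.}\big).$$

For $j=1$ we mean the Chern number of the line bundle, which extends continuously through the Goldstone point.

**Theorem 3.** *Fix $V/U$.*

*(i) In the two-valley regime and for every $g>0$, $\mathcal H(\bm q)$ is positive definite for $\bm q\neq0$. At $\bm q=0$ its only zero mode is the Goldstone mode.*

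*(ii) In the two-valley regime with $|m|\ne2t$, there is a $g_*>0$ such that for $0<g<g_*$ the four bands are nondegenerate at every $\bm q$, and*

$$({\rm Ch}_1,{\rm Ch}_2,{\rm Ch}_3,{\rm Ch}_4)={\rm sgn}(m)\times\begin{cases}(0,0,-1,1),&|m|<2t,\\ (1,-1,0,0),&|m|>2t.\end{cases}\tag{9}$$

*(iii) In the one-valley regime the Berry curvature vanishes wherever it is defined, for every $g$.*

*(iv) At $m=0$ and $\lambda>t$, Eq. (5) is still a minimizer, and for small $g$ its bands 3 and 4 meet in two Dirac cones.*

*(v) For large $g$, band 4 is isolated and ${\rm Ch}_4=0$.*

Each noninteracting band depends on one momentum component only and has no Berry curvature. The topology in Eq. (9) is therefore created by the interaction, and it needs no threshold. For the parameters of Ref. [7], $\lambda=3t$ and $m=0.1t$, it resides in the two upper bands. By (v), those bands must touch at some finite $g$.

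*Conclusion–* The spin-orbital entangled order is an exact mean-field result at all couplings, and it survives locally in the quantum ground state at large filling. At weak coupling, for $m\neq0$ and $|m|\ne2t$, the phonons carry Chern numbers precisely when the condensate is entangled.

Theorem 2 does not establish long-range order. Theorem 3 holds within Bogoliubov theory and concerns direct gaps. We have not computed $g_*$ or the Chern numbers at intermediate coupling. These questions, and the effect of $\pi$ bonds, remain open.

---

# Supplementary Material

## S-1. Interacting Hamiltonian

Let $\Phi_x,\Phi_y$ be the real Wannier functions and $g_c$ the contact coupling. The density in one well is $\Phi_x^2n_x+\Phi_y^2n_y+\Phi_x\Phi_yT_1$. Integrate $g_c/2$ times its normal-ordered square. Odd terms vanish by parity, leaving

$$\tfrac12:\!\big[U(n_x^2+n_y^2)+2Vn_xn_y+VT_1^2\big]\!:\,,\qquad U=g_c\!\int\!\Phi_x^4,\quad V=g_c\!\int\!\Phi_x^2\Phi_y^2 .$$

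This is Eq. (3), and $V<U$ by the Cauchy–Schwarz inequality. Since $:\!X^2\!:\,=X^2-n$ for $X=n,T_1,T_3$, Eq. (4) follows.

For $V=U/3$, the classical interaction is proportional to $n^2+\frac12\sum_j(T_{j\uparrow}+T_{j\downarrow})^2$. That of Ref. [7] is proportional to

$$n^2+\tfrac12\sum_{j=1,3}(T_{j\uparrow}^2+T_{j\downarrow}^2)=n^2+\tfrac12|\psi_{x\uparrow}^2+\psi_{y\uparrow}^2|^2+\tfrac12|\psi_{x\downarrow}^2+\psi_{y\downarrow}^2|^2 .\tag{S1}$$

Take $m=0$, $\lambda>t$ and $L$ divisible by 4, and consider

$$\psi_x=\sqrt{\bar n/2}\,(i\sigma_x)^x\sigma_x^y|\!\uparrow\rangle,\qquad \psi_y=\sqrt{\bar n/2}\;i^{x+1}(i\sigma_y)^y\sigma_x^x|\!\uparrow\rangle .$$

Each row and column superposes the two band minima, so the kinetic energy is minimal. The density is uniform, and $\psi_y=\pm i\psi_x$ at each site. This unentangled state therefore minimizes every term of Eq. (S1).

A single-momentum state with minimal kinetic energy has $\psi_{x\downarrow}^2=\psi_{x\uparrow}^2$ and $\psi_{y\downarrow}^2=-\psi_{y\uparrow}^2$. It cannot make both of the last two terms of Eq. (S1) vanish, so its energy is strictly higher. Single-momentum states form a compact family, so the strict inequality persists for small $|m|$.

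## S-2. Ground state

**Factorization.** Work in the two-valley regime and put $\tau=t/\lambda<1$. Equation (2) gives

$$2\lambda\sin Q=Es,\qquad 2\lambda\cos Q=\tau Ec,\qquad m=-(1-\tau^2)Ec .\tag{S2}$$

In particular $c$, $s$ and $\sin2Q$ are nonzero, and ${\rm sgn}\,c=-{\rm sgn}\,m$. Define

$$\Lambda=\frac E{2\lambda}(\tau c+i\sigma_x-c\sigma_y),\qquad W=\tfrac12(E+m\sigma_z+\tau E\sigma_y).$$

Then $0<W<E$ and $\Lambda\chi_x(\pm\vartheta)=e^{\pm iQ}\chi_x(\pm\vartheta)$. Multiplying out gives $W\Lambda=t\sigma_z+i\lambda\sigma_x$ and $W+\Lambda^\dagger W\Lambda=E+m\sigma_z$. Hence we have the Fejér–Riesz factorization

$$K_x(k)=(e^{ik}-\Lambda)^\dagger W(e^{ik}-\Lambda).$$

The kinetic energy of the $p_x$ orbital is thus $\sum_{\bm r}d_x^\dagger Wd_x$, where $d_x=\psi_x(x+1,y)-\Lambda\psi_x(x,y)$. Conjugation by ${\rm diag}(1,i)$ gives the corresponding statements for $p_y$.

With $\bm M_\mu=\psi_\mu^\dagger\bm\sigma\psi_\mu$, one also finds

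$$|\Lambda^{\pm1}\psi_x|^2=n_x+\frac{E^2c}{2\lambda^2}\big(c\,n_x-M_x^z\mp\tau c\,M_x^y\big).\tag{S3}$$

**Proof of Theorem 1.** The states (5) have $F=0$. The minimizers are therefore the solutions of $d_x=d_y=0$, $n_x=n_y=\bar n/2$ and $T_1=0$.

On a row, $d_x=0$ gives $\psi_x=A_+e^{iQx}\chi_x(\vartheta)+A_-e^{-iQx}\chi_x(-\vartheta)$, with density

$$|A_+|^2+|A_-|^2+2c\,{\rm Re}\big(\bar A_+A_-e^{-2iQx}\big).$$

Since $c\ne0$ and $\sin2Q\neq0$, this is constant on three consecutive sites only if $A_+A_-=0$. So row $y$ occupies one valley $a_y=\pm1$, with some phase $\varphi_y$. Likewise column $x$ has a valley $b_x$ and a phase $\varphi'_x$.

Because $\chi_x(a\vartheta)^\dagger\chi_y(b\vartheta)=\kappa e^{iab\gamma}$, the condition $T_1=0$ reads

$$b_xQy+\varphi'_x-a_yQx-\varphi_y+a_yb_x\gamma\equiv\pi/2\pmod\pi .\tag{S4}$$

Take the mixed difference around a plaquette, with $a'=a_{y+1}-a_y$ and $b'=b_{x+1}-b_x$:

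$$Q(b'-a')+\gamma a'b'\equiv0\pmod\pi .$$

Suppose $b'\ne0$ for some $x$. Then $a'=0$ is impossible, because $2Q\not\equiv0$. So $a_y$ alternates, and $a'=b'$ for one of any two consecutive values of $y$. This forces $4\gamma\equiv0$, which is false since $0<\gamma<\pi/2$ and $\gamma\neq\pi/4$.

Thus $b_x$ is constant, and then so is $a_y$. Equation (S4) now fixes all phases modulo $\pi$, up to a common one. This is Eq. (5). The argument uses only a $3\times3$ window, so it applies on any larger square window as well.

In the one-valley regime each row and column has a single zero mode, and only the last step is needed. In both regimes $\mathcal C^2=1-\kappa^2=s^2/2$. ∎

**Proof of Theorem 2.** As a trial state, put all $N$ bosons in the mode $e^{ik(x+y)}(e_x,e_y)/(\sqrt2L)$, where $k$ is the allowed momentum nearest to $Q$. By the factorization, the kinetic energy per particle is at most $\pi^2E/L^2\le\pi^2U$. The operators $n-\bar n$, $T_1$ and $T_3$ have zero mean and variance at most $\bar n$. Hence every state in the theorem has $\langle F\rangle=O(UN)$, and so does each nonnegative part of $F$.

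We pass to classical variables using coherent states, in the spirit of Ref. [11]. Let $\mathbb E$ denote the average over position and over the Husimi distribution, whose moments are the antinormally ordered moments of the state. For a $4\times4$ Hermitian matrix $X$ with $X^2=1$,

$$\mathbb E\,\psi^\dagger X\psi=\langle p^\dagger Xp\rangle+{\rm tr}X,\qquad \mathbb E(\psi^\dagger X\psi)^2=\langle(p^\dagger Xp+{\rm tr}X)^2\rangle+\bar n+4 ,$$

where the right-hand sides are averaged over sites. Antinormal ordering adds $O(1)$ to $|d_\mu|^2$. Therefore

$$\mathbb E|d_\mu|^2=O(\bar n\Delta^2),\qquad \mathbb E\big[(n-\bar n)^2+T_1^2+T_3^2\big]=O(\bar n^2\Delta^2).\tag{S5}$$

Sum these squares over the window, evaluated on $\psi/\sqrt{\bar n}$. The sum is continuous and grows at infinity. By the previous proof it vanishes only on the configurations (5). It is thus bounded below outside their $\varepsilon_0$-neighborhood, and Markov's inequality gives the second statement.

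For the first statement, Eq. (S5) and the Cauchy–Schwarz inequality give

$$\mathbb E\,\big|n_x(x\pm1,y)-|\Lambda^{\pm1}\psi_x(x,y)|^2\big|=O(\bar n\Delta).$$

Take the sum and difference of the two cases of Eq. (S3), and repeat for $p_y$. This shows $\mathbb E Z_0=O(\bar n\Delta)$, where

$$Z_0=\sum_\mu\big(|n_\mu-\bar n/2|+|M_\mu^z-c\bar n/2|\big)+|M_x^y|+|M_y^x| .$$

Now $\mathcal C^2=2(n_xn_y-\bm M_x\cdot\bm M_y)/n^2$. If $Z_0\le\bar n/4$, this equals $s^2/2+O(Z_0/\bar n)$. If $Z_0>\bar n/4$, the same estimate holds because $0\le\mathcal C\le1$. Hence $\mathbb E|\mathcal C^2-s^2/2|=O(\Delta)$.

Finally, $\mathbb E|n^2-\bar n^2|=O(\bar n^2\Delta)$, and

$$\mathbb E(n^2\mathcal C^2)=4\langle BB^\dagger\rangle=4\langle B^\dagger B\rangle+4\bar n+8 .$$

Together these give Eq. (7). ∎

## S-3. Excitation band structure

### Band basis, and parts (i), (iii) and (v)

Put $\delta(q)=\alpha(Q+q)-\vartheta$, $\varepsilon(q)=E-\epsilon(Q+q)$ and $\nu=s/2\kappa$. Subscripts $x,y$ denote evaluation at $q_x,q_y$. Use the lower-band spinors $\chi_x(\vartheta+\delta)$ and $ie^{-i\gamma}\chi_y(\vartheta+\delta)$. A unit particle amplitude contributes to $f$ the vector

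$$w_x=\big(\cos\tfrac{\delta_x}2,\,0,\,z_x\big),\qquad w_y=\big(0,\,\cos\tfrac{\delta_y}2,\,\bar z_y\big),\qquad z=-i\kappa\cos\tfrac\delta2-\nu(1-ic)\sin\tfrac\delta2 .\tag{S6}$$

A hole contributes $\tilde w_\mu=\overline{w_\mu(-q_\mu)}$. For the upper band, replace $\delta$ by $\delta+\pi$ and $\varepsilon$ by $E+\epsilon$.

(i) A zero mode needs zero kinetic energy and $f=0$. For orbital $\mu$ this requires $q_\mu\in\{0,\pm2Q\}$, and these three values are distinct. At $q_\mu=\pm2Q$ only one amplitude is available. It contributes $\pm c\ne0$ to $f_\mu$, so it must vanish. At $q_\mu=0$, the condition $f_\mu=0$ leaves a phase rotation of that orbital, which contributes to $f_T$. It can be cancelled only by an equal rotation of the other orbital, so $\bm q=0$.

(iii) Use the fixed basis $\delta=0,\pi$, in which $K_\mu$ is real. Since $\nu=0$, all coefficients of $f_T$ are imaginary, and those of $f_\mu$ are real. So $\mathcal H$ is real and the curvature vanishes.

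(v) In the fixed basis, write $f=\mathcal F\Psi$. As $g\to\infty$, $\Sigma\mathcal H/g$ tends uniformly to the constant matrix $\Sigma\mathcal F^\dagger G\mathcal F/g$. Its nonzero eigenvalues are those of $G\mathcal F\Sigma\mathcal F^\dagger/g$. The $3\times3$ matrix $\mathcal F\Sigma\mathcal F^\dagger$ is imaginary and antisymmetric, and it is nonzero because $\kappa\ne0$. Hence there is exactly one positive eigenvalue, and it is simple. Band 4 is uniformly close to its constant eigenvector, so ${\rm Ch}_4=0$.

### Reduction to two bands

A positive definite $\mathcal H$ can be diagonalized by a transformation that preserves $\Sigma$ [12]. So for $\omega>0$, the number of negative eigenvalues of $\mathcal H-\omega\Sigma$ equals the number of bands below $\omega$. This extends to $\bm q=0$ by continuity. It implies $0\le\omega_j(g)-\omega_j(0)\le O(g)$. For $|m|\neq2t$ and small $g$, the lower and upper pairs of bands thus stay separated.

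For the lower pair, set $\omega=\omega_2(\bm q)$ and eliminate all amplitudes except the two lower-band particle amplitudes $\phi_x,\phi_y$. For the upper pair, do the same with $\omega=\omega_4(\bm q)$ and the upper-band particle amplitudes. In both cases the eliminated block is invertible. The Schur complement $\mathcal S$ is a $2\times2$ matrix whose largest eigenvalue is zero. Write its traceless part as

$$\begin{pmatrix}d&\mathcal O\\ \bar{\mathcal O}&-d\end{pmatrix}.$$

The two bands touch exactly when $d=\mathcal O=0$. If they never touch, the higher band is isomorphic to the upper eigenline of $\mathcal S$. Its Chern number is then $-\mathcal N$, where $\mathcal N$ is the degree of $({\rm Re}\,\mathcal O,{\rm Im}\,\mathcal O,d)$. This degree is the total vorticity of the zeros of $\mathcal O$ at which $d>0$.

Projection onto the particle amplitudes trivializes the sum of all four bands, because $\Sigma\ge0$ on that sum. For small $g$, the upper pair is likewise trivialized by its upper-band particle amplitudes. So each pair has total Chern number zero, and its Chern numbers are $(\mathcal N,-\mathcal N)$.

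For the lower pair, the leading terms are $d_0=(\epsilon_y-\epsilon_x)/2$ and $\mathcal O_0=w_x^\dagger Gw_y$. Using $\nu^2(1+c^2)=1-\kappa^2$, Eq. (S6) gives

$$\mathcal O_0=g'\nu(1+ic)\big[\nu\cos X-i(\nu c\cos Z+\kappa\sin Z)\big],\qquad X=\frac{\delta_x-\delta_y}2,\quad Z=\frac{\delta_x+\delta_y}2 .\tag{S7}$$

For $|m|<2t$ the spinors are antiperiodic. Making them periodic multiplies $\mathcal O$ by a smooth phase, which does not change vorticities.

The zeros of $\mathcal O_0$ are $(\alpha_x,\alpha_y)=(\vartheta'-\frac\pi2,\vartheta'+\frac\pi2)$, which we call $P$, and its mirror image $P'$. Here $\vartheta'=\vartheta-\arctan(\nu c/\kappa)$, and $\sin\vartheta'$ is a positive multiple of $\kappa s-\nu c^2=\nu>0$.

- If $|m|>2t$, then $\cos\alpha$ has a fixed sign, and neither zero is attained. The degree $\mathcal N_0$ of $(\mathcal O_0,d_0)$ is 0.
- If $|m|<2t$, then $\partial_k\alpha=2\lambda(2t-m\cos k)/\epsilon^2>0$, and each zero is attained once. By Eq. (S7) the vorticity is $-1$ at $P$ and $+1$ at $P'$.

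In the second case, the numbers $\epsilon_x$ and $-\epsilon_y$ at $P$ are the two roots of

$$\frac{(\epsilon\cos\alpha_x+m)^2}{4t^2}+\frac{\epsilon^2\sin^2\alpha_x}{4\lambda^2}=1 .$$

Since $\cos\alpha_x=\sin\vartheta'>0$, their sum $\epsilon_x-\epsilon_y$ has the sign of $-m$, which is the sign of $c$. Thus $(\mathcal O_0,d_0)$ never vanishes, and

$$\mathcal N_0={\rm sgn}\,c\quad(|m|<2t),\qquad \mathcal N_0=0\quad(|m|>2t).\tag{S8}$$

### Upper pair, and part (iv)

Passing to the upper band conjugates the bracket in Eq. (S7) and reverses $d_0$. The degree is again $\mathcal N_0$. All eliminated amplitudes are off resonance, so the corrections to $\mathcal O/g$ and $d$ are uniformly $O(g)$. For small $g$, bands 3 and 4 therefore do not touch, and ${\rm Ch}_3=-{\rm Ch}_4=\mathcal N_0$.

At $m=0$, the function $\delta(q)$ is odd, $\epsilon(Q+q)$ is even, and $\overline{z(-\delta)}=-z(\delta)$. On the line $q_y=-q_x$, exchanging the orbitals is then a symmetry of Eq. (8). This forces $d={\rm Im}\,\mathcal O=0$ there. Both $P$ and $P'$ lie on this line, and $\mathcal O_0$ changes sign at each. So $\mathcal O$ has an exact zero near each of them. The Jacobian of $\mathcal O_0$ is nonzero at both points, so the crossings are conical. This proves (iv).

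### Lower pair away from the origin

Here the holes can be nearly resonant. The exact Schur complement is

$$\mathcal S_{\mu\mu'}=(\varepsilon_\mu-\omega)\delta_{\mu\mu'}+w_\mu^\dagger(G^{-1}+\Pi)^{-1}w_{\mu'},\qquad \Pi=\sum_\mu\frac{\tilde w_\mu\tilde w_\mu^\dagger}{\varepsilon(-q_\mu)+\omega}+O(1)\ \ge0 .\tag{S9}$$

Thus $d=d_0+O(g)$ everywhere. Remove discs of radius $R\sqrt g$ around the four points with $q_x,q_y\in\{0,-2Q\}$. Outside them, $\omega_2\ge\max_\mu\varepsilon_\mu\gtrsim R^2g$, so $(\mathcal O-\mathcal O_0)/g=O(R^{-2})+O(g)$. We fix $R$ large and then take $g$ small.

In the disc at $(-2Q,-2Q)$, $\Pi$ is bounded because $\varepsilon(2Q)>0$. So $\mathcal O-\mathcal O_0=O(g^2)$ there.

In the disc at $(0,-2Q)$, only the $p_x$ hole is resonant. At its center $\mathcal O_0=ig's^2/2$ and $\tilde w_x^\dagger Gw_y=2g'c-\mathcal O_0$. The rank-one inversion formula gives

$${\rm Im}\,\mathcal O=(1+r)\,g's^2/2+o(g),\qquad r=\frac{g-g'\kappa^2}{\varepsilon(-q_x)+\omega+g+g'\kappa^2}>0 .$$

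The disc at $(-2Q,0)$ is its mirror image.

Hence, outside the disc $\mathcal B$ at the origin, linear interpolation between $(\mathcal O/g,d)$ and $(\mathcal O_0/g,d_0)$ never vanishes. Also ${\rm Re}\,\mathcal O_0>0$ on $\mathcal B$, and ${\rm Re}\,\mathcal O>0$ on its boundary. Counting preimages of the positive imaginary direction gives

$$\mathcal N=\mathcal N_0+\mathcal N_{\mathcal B}.\tag{S10}$$

Here $\mathcal N_{\mathcal B}$ is the sum of the local degrees of $(d,{\rm Re}\,\mathcal O)$ over its zeros in $\mathcal B$ at which ${\rm Im}\,\mathcal O>0$. We now locate these zeros and show that ${\rm Im}\,\mathcal O\ne0$ at all of them.

### Lower pair near the origin

Set $E=1$ and $\eta=\sqrt g$. At $k=Q+q$, the vector $(2\lambda\sin k,\,2t\cos k-m)$ has component $1+O(q^2)$ along $(s,c)$. Its component along $(c,-s)$ is $\tau\sin q+ms(1-\cos q)$. Also $1-\epsilon^2=4D(\cos k-\cos Q)^2$. With Eq. (S2), this gives

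$$\sin\tfrac\delta2=\tfrac\tau2q-\tfrac14(1-\tau^2)sc\,q^2+O(q^3),\qquad \varepsilon=\xi+o+O(q^4),$$

where $\xi=2Dq^2\sin^2Q$ and $o=\xi q\,\tau c/s$.

First eliminate the upper-band amplitudes. Their contributions to $f_x,f_y$ are $O(\eta)$. So $G_{33}$ changes by a real $O(g\eta^2)$, and the other entries change by $O(g\eta^3)$.

Let $\tilde\phi_\mu$ be the lower-band hole amplitudes, and put $\rho_\mu=\phi_\mu+\tilde\phi_\mu$ and $\theta_\mu=\phi_\mu-\tilde\phi_\mu$. Then $f_\mu=\rho_\mu+O(\eta^2)$ and $f_T=-iJ-\nu Y$, with the real linear forms

$$\begin{aligned}J&=\kappa(\theta_x-\theta_y)-\tfrac12\nu c\tau(q_x\rho_x-q_y\rho_y)+O(\eta^2),\\ Y&=\sum_\mu\big[\tfrac\tau2q_\mu\theta_\mu-\tfrac14(1-\tau^2)sc\,q_\mu^2\rho_\mu\big]+O(\eta^3).\end{aligned}\tag{S11}$$

*Step 1: the limiting zeros.* Let $\eta\to0$ at fixed $\bm q/\eta$. Then $\mathcal S/g$ converges uniformly on $\mathcal B$ to a real matrix. In this limit the squared frequencies are the eigenvalues of

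$$\begin{pmatrix}\xi_x+2g&2g'\\2g'&\xi_y+2g\end{pmatrix}\begin{pmatrix}\xi_x+2g'\kappa^2&-2g'\kappa^2\\-2g'\kappa^2&\xi_y+2g'\kappa^2\end{pmatrix}.$$

This product is diagonalizable, so its eigenvalues coincide only if it is scalar. That happens exactly when

$$\xi_x=\xi_y=\xi_*\equiv\frac{2(g-g')\kappa^2}{1-\kappa^2}.$$

These are four points, two on each diagonal. For large $R$ they lie inside $\mathcal B$, and all zeros of $(d,{\rm Re}\,\mathcal O)$ in $\mathcal B$ converge to them.

*Step 2: their local degrees.* In the limit problem, $d=0$ when $\xi_x=\xi_y=\xi$. The modes are then $(\phi_x,\phi_y,\tilde\phi_x,\tilde\phi_y)=(1,\pm1,h_\pm,\pm h_\pm)$ with $|h_\pm|<1$. Their frequencies obey

$$\omega_+^2=\xi(\xi+2g+2g'),\qquad \omega_+^2-\omega_-^2=4g'(1-\kappa^2)(\xi-\xi_*).$$

So on the diagonals ${\rm Re}\,\mathcal O$ has the sign of $\xi-\xi_*$. Near each of the four points, first-order perturbation theory makes $d$ a positive multiple of $(1+h_+h_-)(\xi_x-\xi_y)$. The local degree is therefore that of $(\xi_x-\xi_y,\ \xi_x+\xi_y-2\xi_*)$, which is ${\rm sgn}(q_xq_y)$.

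*Step 3: the sign of ${\rm Im}\,\mathcal O$.* Return to $\eta>0$. Consider any zero of $(d,{\rm Re}\,\mathcal O)$, and write $I={\rm Im}\,\mathcal O$, so that $\|\mathcal S\|=2|I|$.

The imaginary part of the four-amplitude form is $O(g\eta)$, and its hole block is $\gtrsim g$. Extend each real $(\phi_x,\phi_y)$ by minimizing the real part of the form over the holes. The extended vectors solve the real eigenvalue equations up to $O(|I|+g\eta^2)$.

Choose one such vector $\Psi_+$ with $J(\Psi_+)=0$; it tends to a positive multiple of the even mode. Let $\Psi_-$ be the extension of $(1,-1)$; it has $J(\Psi_-)\to2\kappa(1-h_-)>0$. The imaginary part of $g'|f_T|^2$ between these two vectors is $-g'\nu J(\Psi_-)Y(\Psi_+)$. Hence

$$I=-A\,g\,Y(\Psi_+)+O(g\eta^3),\tag{S12}$$

where $A$ tends to a positive constant.

Near the two points with $q_x=q_y$, Eq. (S11) shows that $Y(\Psi_+)$ is of order $\eta$ and has the sign of $q_x$. Exactly one of these points has $I>0$, and it contributes $+1$ to $\mathcal N_{\mathcal B}$.

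Near the two points with $q_x=-q_y$, the leading term of $Y$ cancels and we need the next order. Since $J(\Psi_+)=0$, the equations for $\Psi_+$ are, up to the stated errors,

$$\xi_\mu\theta_\mu=(\omega-o_\mu)\rho_\mu,\qquad (\xi_\mu+2g)\rho_\mu+2g'\rho_{\bar\mu}=(\omega-o_\mu)\theta_\mu ,$$

where $\bar\mu$ is the other orbital. Parametrize

$$q_{x,y}=p\,(\pm1+r_1/2),\qquad \theta_{x,y}=1\pm r_2,\qquad \rho_{x,y}\simeq(\xi/\omega)(1\pm r_3),$$

and evaluate $\xi$ and $o$ at $q=p$. To first order, the parts odd under $x\leftrightarrow y$ and the condition $J=0$ give

$$\begin{gathered}r_3=r_1+r_2+\frac o\omega,\qquad \xi r_1+(\xi+2g-2g')r_3=(\xi+2g+2g')\Big(r_2-\frac o\omega\Big),\\ r_2=\ell\,\frac o\omega,\qquad \ell=\frac{s^2}{2(1+c^2)}<\frac12 .\end{gathered}$$

Solving,

$$r_1=-\frac o\omega\,\frac{\xi+2g-2\ell g'}{\xi+g-g'} .$$

Inserting this in Eq. (S11) yields

$$Y(\Psi_+)=-\frac{\tau\,p\,o}{2\omega}\left[\frac{\xi+2g-2\ell g'}{\xi+g-g'}-2\ell+\frac{(1-\tau^2)s^2}{\tau^2}\right].\tag{S13}$$

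The error is $O(\eta|I|/g)$ plus terms of smaller order than $\eta^2$. The first of these is absorbed in the left side of Eq. (S12).

The first fraction in the bracket exceeds $1$, and $2\ell<1$, so the bracket is positive. The product $po=\xi p^2\tau c/s$ has the sign of $c$. Thus $I$ is nonzero and has the sign of $c$ near both points. Together they contribute $-2$ if $c>0$, and $0$ if $c<0$.

It follows that bands 1 and 2 do not touch, and that $\mathcal N_{\mathcal B}=-{\rm sgn}\,c$. By Eq. (S10),

$${\rm Ch}_1=-{\rm Ch}_2=\mathcal N_0-{\rm sgn}\,c,\qquad {\rm Ch}_3=-{\rm Ch}_4=\mathcal N_0 .$$

With Eq. (S8) and ${\rm sgn}\,c=-{\rm sgn}\,m$, this is Eq. (9). ∎
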